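\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Scattering by random sparse sets]{Scattering by Random Sparse Sets on the Lattice and in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the $0-1$ law for quantum scattering by impurities which occupy each site $x$ of $\Z^d$, $d\ge2$, independently with probability of order $|x|^{-\alpha}$. If $\alpha>1$, then almost surely, for all choices of the strengths of the impurities, the wave operators exist, they are complete on the free band, and the band contains no singular continuous spectrum. If $\alpha\le1$, the wave operators fail to exist for almost every common strength. The positive result holds also for bounded potentials on $\R^d$. Earlier methods give existence for $\alpha>2$, and completeness only for $\alpha>(d+1)/2$. The proof rests on the random Gramian of the plane waves attached to the impurities, which we estimate with the matrix Chernoff inequality.
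\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, and let $H_0$ be the operator on $\ell^2=\ell^2(\Z^d)$ given by
\[
H_0f(x):=\sum_{|y-x|=1}f(y).
\]
The Fourier transform $\hat f(\theta):=\sum_xf(x)e^{-ix\cdot\theta}$ turns $H_0$ into multiplication by $h(\theta):=2\sum_j\cos\theta_j$ on $\T^d$. Thus the spectrum of $H_0$ is the \emph{band} $[-2d,2d]$, and it is purely absolutely continuous. An energy $E$ in the band is \emph{regular} if it is not one of the critical values $2d-4j$, $j=0,\dots,d$, of $h$.

Given $\Lambda\subset\Z^d$, a \emph{perturbation on $\Lambda$} is a self-adjoint operator $V$ on $\ell^2(\Lambda)$, possibly unbounded, extended by zero to $\ell^2$. The main examples are the real potentials which vanish off $\Lambda$. The wave operators of $H:=H_0+V$ are the strong limits
\begin{equation}\tag{W}
W_\pm:=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}.
\end{equation}
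They are \emph{complete on the band} if both ranges equal the absolutely continuous subspace of $H$ corresponding to $[-2d,2d]$. We call $\Lambda$ a \emph{scattering set} if $W_\pm$ exist and are complete on the band for every perturbation on $\Lambda$.

A \emph{random set} $\Lambda$ is obtained by including each $x\in\Z^d$ independently, with a prescribed probability $p_x$. The standard model of a sparse random potential is $V=v\one_\Lambda$, with $v\in\R$ and $p_x\simeq\jb{x}^{-\alpha}$. Such a potential tends to zero only in probability, and each impurity scatters strongly. The expected number of impurities met by a ray is comparable to $\int_1^\infty r^{-\alpha}dr$, which suggests that scattering theory should work exactly when $\alpha>1$.

The known results stop short of this exponent. For bounded $V$ and a free wave packet $\phi_t$ one has $\E\|V\phi_t\|\lesssim t^{-\alpha/2}$, so Cook's method gives the existence of $W_\pm$ when $\alpha>2$. This is the approach to sparse potentials of Krishna \cite{Kr}, Hundertmark and Kirsch \cite{HK}, and Kirsch \cite{Ki}. Finer information, such as completeness or purity of the spectrum, was obtained by Molchanov and Vainberg \cite{MV1,MV2} and by Jak\v si\'c and Poulin \cite{JP} under hypotheses of the type
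\begin{equation}\label{eq:abs}
\sup_{x\in\Lambda}\sum_{y\in\Lambda\setminus\{x\}}|x-y|^{-\tau}<\infty,
\end{equation}
where $\tau\le(d-1)/2$ is a decay exponent of the free Green function. For a random set, \eqref{eq:abs} forces $\alpha>(d+1)/2$.

Much more is known for \emph{weak} random potentials. Bourgain \cite{Bo} treated centered potentials on $\Z^2$ whose amplitude decays like $|x|^{-\rho}$, $\rho>1/2$. Black, Drogin and Hern\'andez \cite{BDH} applied noncommutative concentration inequalities to the Anderson model, and the recent preprint \cite{OA} obtains absolutely continuous spectrum for that model at weak disorder when $d\ge3$. These works do not cover impurities of fixed or arbitrary size. To our knowledge the existence of $W_\pm$ for $1<\alpha\le2$, and their completeness for $1<\alpha\le(d+1)/2$, have remained open. Our first result determines the critical exponent in all dimensions $d\ge2$.

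\begin{thm}\label{thm:main}
Let $\Lambda\subset\Z^d$ be a random set with $p_x\simeq\jb{x}^{-\alpha}$, $\alpha>0$. Then
\[
\p(\Lambda\text{ is a scattering set})=\begin{dcases}1&\text{if }\ \alpha>1,\\0&\text{if }\ \alpha\le1.\end{dcases}
\]
More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose only that $p_x\lesssim\jb{x}^{-\alpha}$, with $\alpha>1$. Almost surely, for every perturbation $V$ on $\Lambda$, the operators $W_\pm$ exist and are complete on the band, $H$ has no singular continuous spectrum in the band, and each compact interval of regular energies contains finitely many eigenvalues of $H$, counted with multiplicity.
\item Suppose that $p_x\simeq\jb{x}^{-\alpha}$, with $0<\alpha\le1$. Almost surely, for Lebesgue almost every $v\in\R$, neither wave operator of $H_0+v\one_\Lambda$ exists.
\end{enumerate}
\end{thm}

In (i) the perturbation may be chosen after $\Lambda$ is known. For the Bernoulli potential $v\one_\Lambda$ we also obtain asymptotic completeness on the whole space.

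\begin{cor}\label{cor:ac}
Let $p_x\lesssim\jb{x}^{-\alpha}$, $\alpha>1$. Almost surely, for every real potential $V$ which vanishes off $\Lambda$ and takes finitely many values, $\ell^2$ is the orthogonal sum of the range of $W_\pm$ and the closed span of the eigenvectors of $H$.
\end{cor}

The proof passes through a problem on interpolating sequences. For regular $E$, give the Fermi surface $S_E:=\{h=E\}$ the measure $d\sigma_E:=(2\pi)^{-d}|\nabla h|^{-1}dS$. The free waves $x\mapsto\int e^{ix\cdot\theta}F\,d\sigma_E$, normed by $\|F\|_{L^2(\sigma_E)}$, form a reproducing kernel Hilbert space $\mathcal H_E$ on $\Z^d$. The Gram matrix of its kernels at the points of $\Lambda$ is
\[
\Gamma_E:=\Big(\int_{S_E}e^{i(x-y)\cdot\theta}\,d\sigma_E(\theta)\Big)_{x,y\in\Lambda}.
\]
As usual, $\Lambda$ is a \emph{Carleson sequence} for $\mathcal H_E$ if $\Gamma_E$ is bounded on $\ell^2(\Lambda)$, and it is \emph{interpolating} if $\Gamma_E$ is also bounded below.

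\begin{thm}\label{thm:interp}
Let $p_x\lesssim\jb{x}^{-\alpha}$, $\alpha>1$, and let $I$ be a compact interval of regular energies. Almost surely $\Lambda$ is a Carleson sequence for $\mathcal H_E$, and it becomes interpolating after the removal of a finite set, uniformly for $E\in I$.
\end{thm}

The idea comes from the work of Chalmoukis, Dayan and Lamberti \cite{CDL} on random Carleson sequences in the polydisc. Having no geometric criterion at hand, they write the frame operator as a sum of independent rank-one operators and apply the matrix Chernoff inequality, in which a power gain in the expectation defeats the dimensional factor. They also show that such a gain bounds the size of the clusters. Here the same two steps replace \eqref{eq:abs}, and so they capture the cancellations which absolute values destroy. We need in addition a lower bound for the Gramian. Since $\pi\Gamma_E$ is the imaginary part of the free Green matrix on $\Lambda$, this bound controls the multiple scattering problem whatever the size of $V$.

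Our last result concerns $H_0=-\Delta$ on $L^2(\R^d)$, the setting of \cite{HK,MV1}.

\begin{thm}\label{thm:cont}
Let $\Lambda\subset\Z^d$ be a random set with $p_x\lesssim\jb{x}^{-\alpha}$, $\alpha>1$, and let $r>0$. Almost surely, for every real $V\in L^\infty(\R^d)$ vanishing outside $\bigcup_{x\in\Lambda}B(x,r)$, the wave operators of $H=-\Delta+V$ exist, and their range is the absolutely continuous subspace of $H$ corresponding to $(0,\infty)$. Moreover $H$ has no singular continuous spectrum in $(0,\infty)$, and finitely many eigenvalues in each compact subinterval.
\end{thm}

We prove that the exponent $1$ is sharp only on the lattice. We do not treat logarithmic corrections to it, and Theorem \ref{thm:main}(ii) says nothing about the spectral type when $\alpha\le1$.

Section \ref{sec:cl} studies finite sets of plane waves and the clusters of a random set. Section \ref{sec:gram} contains the random matrix estimates and the proof of Theorem \ref{thm:interp}. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:scat} and \ref{sec:neg}, and Theorem \ref{thm:cont} in Section \ref{sec:cont}.

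\subsection{Notation}
We set $\jb{x}:=1+|x|$. The symbol $f\lesssim g$ stands for $f\le Cg$, and $f\simeq g$ for the two-sided bound. Constants may depend on $d$, $(p_x)$ and the other fixed data, and in almost sure statements also on $\Lambda$. The letter $I$ always denotes a compact interval of regular energies, and constants are uniform for $E\in I$. Functions and the corresponding multiplication operators are denoted alike. We write $M_\Lambda:=\one_\Lambda M\one_\Lambda$ and $G(z):=(H_0-z)^{-1}$. Finally, $B_m:=\{x\in\Z^d:|x|<2^{m+1}\}$, $A_0:=B_0$ and $A_m:=B_m\setminus B_{m-1}$.

\section{Plane Waves and Clusters}\label{sec:cl}

\subsection{Exponentials on Fermi Surfaces}
For $a\in C^\infty(\T^d)$ put
\[
g^a_E(x):=\int_{S_E}a(\theta)e^{ix\cdot\theta}\,d\sigma_E(\theta),\qquad \cR_Ef:=\hat f|_{S_E}.
\]
Convolution with $g_E^a$ is the operator $\cR_E^*a\cR_E$. The first lemma uses the irreducibility of the Fermi variety, as in \cite{SV}.

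\begin{lem}\label{lem:indep}
Let $E$ be regular, and let $P\not\equiv0$ be a trigonometric polynomial which vanishes on a nonempty open subset of $S_E$. Then $P$ has at least $2d$ terms, and it is not a linear combination of $\sin\theta_1,\dots,\sin\theta_d$.
\end{lem}
\begin{proof}
In the variables $z_j=e^{i\theta_j}$ we have $z_1(h-E)=z_1^2+bz_1+1$, where $b=\sum_{j\ge2}(z_j+z_j^{-1})-E$. A proper factorization in the ring of Laurent polynomials would have the form $(z_1-w)(z_1-w^{-1})$, with $w$ a monomial in $z_2,\dots,z_d$. Then $b$ would have at most two terms. It has at least three, because $E\ne0$ when $d=2$. So $h-E$ is irreducible.

Locally $S_E$ is the graph of a real analytic function. By analytic continuation $P$ vanishes on an open piece of the complex hypersurface $\{h=E\}$, whence $P=(h-E)P_1$. The Newton polytope of $P$ is the sum of that of $P_1$ and of the cross-polytope, so it has at least $2d$ vertices. If it is contained in the cross-polytope, then $P_1$ is constant and $P$ is even.
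\end{proof}

In particular, $\nabla h$ is not parallel to a fixed direction on any open subset of $S_E$.

\begin{lem}\label{lem:kernel}
There is $\tau=\tau(I)>0$ such that, for every smooth $a$ and $E\in I$,
\begin{equation}\label{eq:decay}
|g^a_E(x)|\lesssim\jb{x}^{-\tau},\qquad|\partial_Eg^a_E(x)|\lesssim\jb{x}.
\end{equation}
If $B\subset\Z^d$ is a ball of radius $r\ge1$, then
\begin{equation}\label{eq:trace}
\|\cR_E\one_B\|^2\lesssim r,\qquad\sum_{y\in B}|g_E^a(x-y)|^2\lesssim r\qquad(x\in\Z^d).
\end{equation}
If $\Sigma$ is a compact set of directions, none parallel to $\nabla h$ at a point of $\supp a\cap h^{-1}(I)$, then for all $n$
\begin{equation}\label{eq:rapid}
|g^a_E(x)|\lesssim_n\jb{x}^{-n},\qquad x/|x|\in\Sigma.
\end{equation}
\end{lem}
\begin{proof}
For a unit vector $\omega$, the analytic function $\omega\cdot\theta$ is nowhere locally constant on $S_E$. So at each point one of its derivatives, in graph coordinates, is nonzero, and this persists for nearby $E$ and $\omega$. Compactness, a partition of unity and van der Corput's lemma \cite[Chapter VIII, Proposition 5]{St} give the first bound in \eqref{eq:decay}. The second follows from the identity $\partial_E\int F\,d\sigma_E=\int\operatorname{div}(F\nabla h/|\nabla h|^2)\,d\sigma_E$. Estimate \eqref{eq:rapid} follows by integration by parts.

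On $h^{-1}(I)$ we have $\max_j|\sin\theta_j|\ge c>0$. The part of $S_E$ where $|\sin\theta_j|\ge c$ consists of two graphs over the remaining variables $\theta'$, and $d\sigma_E\lesssim d\theta'$ on it. If $f$ is supported in $B$, then $\hat f$ has at most $2r+1$ frequencies in $\theta_j$, so $\sup_{\theta_j}|\hat f|^2\lesssim r\int|\hat f|^2d\theta_j$. Integration in $\theta'$ proves the first bound in \eqref{eq:trace}, and the second follows by duality.
\end{proof}

Call a smooth $a\ge0$ \emph{admissible on $I$} if it does not vanish identically on any $S_E$, $E\in I$.

\begin{lem}\label{lem:riesz}
If $a$ is admissible on $I$, there is $c>0$ such that $(g^a_E(x-y))_{x,y\in F}\ge c\,\mathrm{Id}$ for all $E\in I$ and all $F\subset\Z^d$ with $\#F\le d$.
\end{lem}
\begin{proof}
Otherwise the least eigenvalue tends to zero along a sequence $(E_j,F_j)$. After labelling the points and passing to a subsequence, $E_j\to E$, $\#F_j$ is constant, and each difference of two points of $F_j$ is constant or tends to infinity. By \eqref{eq:decay} the matrices converge to a direct sum of Gram matrices of at most $d$ distinct exponentials in $L^2(a\,d\sigma_E)$. These are positive definite by Lemma \ref{lem:indep}, a contradiction.
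\end{proof}

\subsection{Clusters of a Random Set}
From now until the end of Section \ref{sec:scat} we assume that $p_x\lesssim\jb{x}^{-\alpha}$, with $\alpha>1$. Given $I$, fix $0<\kappa<\min\{d^{-2},\tau/d\}$. Let $m(x,y)$ be the least $m$ such that $x,y\in B_m$, and call $x$ and $y$ \emph{neighbors} if $|x-y|\le2^{\kappa m(x,y)}$. The \emph{clusters} of $\Lambda$ are its connected components for this relation.

\begin{lem}\label{lem:cluster}
Almost surely all clusters are finite, and all but finitely many have at most $d$ points. The cluster of $x$ has diameter $O(\jb{x}^\kappa)$.
\end{lem}
\begin{proof}
Let $R=2^m$ be large. A connected set of at most $d+1$ points which contains $x\in A_m$ lies within distance $CR^\kappa$ of $x$. Hence the probability that $A_m$ meets a cluster with more than $d$ points is at most a constant times
\[
R^d\,(R^{\kappa d})^d\,R^{-\alpha(d+1)}\le R^{\kappa d^2-1}.
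\]
This is summable in $m$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Random Gramians}\label{sec:gram}

\subsection{Random Principal Submatrices}
We use the following consequence of the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}.

\begin{thm}\label{thm:chernoff}
Let $T=\sum_kv_kv_k^*$ be the frame operator of finitely many independent random vectors in $\C^n$. If $\|v_k\|^2\le\beta$ for all $k$ and $\|\E T\|\le\beta$, then
\[
\p(\|T\|>s\beta)\le ne^{-s},\qquad s\ge8.
\]
\end{thm}

Bounds like the next one go back to Rudelson and Vershynin \cite{RV}. The proof combines the decoupling of Bourgain and Tzafriri \cite{BT} with Theorem \ref{thm:chernoff}, in the manner of Chr\'etien and Darses \cite{CD}.

\begin{lem}\label{lem:sub}
Let $M$ be a Hermitian matrix with zero diagonal, indexed by a set $X\subset\Z^d$ of $n$ points. Suppose that
\begin{equation}\label{eq:three}
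\max_{x,y}|M_{xy}|\le\delta,\qquad\max_x\sum_yp_y|M_{xy}|^2\le\delta^2,\qquad\|p^{1/2}Mp^{1/2}\|\le\delta.
\end{equation}
Then $\p(\|M_\Lambda\|>5s\delta)\le2n^2e^{-s}$ for $s\ge8$.
\end{lem}
\begin{proof}
Fix a partition $X=X_1\cup X_2$. The sets $\Lambda_i:=\Lambda\cap X_i$ are independent. Apply Theorem \ref{thm:chernoff} with $\beta=\delta^2$, first to the scalars $\one_{\Lambda_2}(y)M_{xy}$ for each fixed $x$, and then to the vectors $\one_{\Lambda_2}(y)\,p^{1/2}M\delta_y$. Outside an event of probability $2ne^{-s}$,
\[
\max_x\|\one_{\Lambda_2}M\delta_x\|^2\le s\delta^2,\qquad\|\one_{\Lambda_2}MpM\one_{\Lambda_2}\|\le s\delta^2.
\]
Condition on such a $\Lambda_2$, and apply the theorem with $\beta=s\delta^2$ to the vectors $\one_{\Lambda_1}(x)\,\one_{\Lambda_2}M\delta_x$. Altogether $Y:=\|\one_{\Lambda_1}M\one_{\Lambda_2}\|$ exceeds $s\delta$ with probability at most $3ne^{-s}$. Since always $Y\le n\delta$, we get $\E(Y-s\delta)_+\le3n^2\delta e^{-s}$.

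As $M$ has zero diagonal, $M_\Lambda$ is four times the average of $\one_{\Lambda_1}M\one_{\Lambda_2}$ over all partitions. By convexity $\E(\|M_\Lambda\|-4s\delta)_+\le12n^2\delta e^{-s}$, and Markov's inequality gives the claim.
\end{proof}

\subsection{Gramians of Plane Waves}
For real $a$, write
\[
\Gamma^a_E:=(g^a_E(x-y))_{x,y\in\Lambda}=D^a_E+K^a_E,
\]
where $D_E^a$ keeps the entries with $x$ and $y$ in the same cluster. We omit the superscript when $a=1$.

\begin{prop}\label{prop:gram}
Fix $I$ and a real smooth $a$. Almost surely:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D^a_E$ and $K^a_E$ are bounded, and H\"older continuous in operator norm as functions of $E\in I$;
\item $K^a_E$ is compact, and $\sup_{E\in I}\|\one_{\{|x|\ge R\}}K^a_E\|\to0$ as $R\to\infty$;
\item if $a$ is admissible on $I$, there is $c>0$ such that all but finitely many clusters give blocks of $D^a_E$ which are at least $c\,\mathrm{Id}$ for every $E\in I$.
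\end{enumerate}
\end{prop}
\begin{proof}
Let $M^m_E$ be the deterministic matrix on $B_m$ whose entry at $(x,y)$ is $g^a_E(x-y)$ if $m(x,y)=m$ and $x,y$ are not neighbors, and zero otherwise. Let $N_E$ keep the entries of $\Gamma_E^a$ for which $x$ and $y$ are neighbors or equal. Entrywise,
\begin{equation}\label{eq:split}
K^a_E=\sum_m(M^m_E)_\Lambda-(D^a_E-N_E).
\end{equation}

\medskip\noindent\textbf{Estimates inside the clusters.}
By Lemma \ref{lem:cluster}, $D^a_E$ and $N_E$ are block diagonal, with blocks of bounded size. Their entries are bounded and uniformly H\"older continuous, since \eqref{eq:decay} gives
\[
|g^a_E(x)-g^a_{E'}(x)|\lesssim\min\{\jb{x}^{-\tau},\jb{x}|E-E'|\}\le|E-E'|^{\tau/(1+\tau)}.
\]
The block of $D^a_E-N_E$ on the cluster of $x$ has norm $O(\jb{x}^{-\kappa\tau})$. Part (c) is Lemma \ref{lem:riesz}.

\medskip\noindent\textbf{Estimates between the clusters.}
Let $R=2^m$ be large. We verify \eqref{eq:three} for $M=M^m_E$. Its entries are $O(R^{-\kappa\tau})$.

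If $x\in B_{m-1}$, only the sites $y\in A_m$ occur in the row of $x$, and \eqref{eq:trace} gives $\sum_yp_y|M_{xy}|^2\lesssim R^{1-\alpha}$. If $x\in A_m$, use \eqref{eq:decay} for $|y|<R^\kappa$, and \eqref{eq:trace} on each remaining annulus:
\[
\sum_yp_y|M_{xy}|^2\lesssim R^{\kappa d-2\tau}+\sum_{2^{j+1}>R^\kappa}2^{j(1-\alpha)}\lesssim R^{-\tau}+R^{\kappa(1-\alpha)}.
\]

If we restore the entries corresponding to neighbors, including the diagonal ones, $M$ becomes
\[
\one_{A_m}\cR_E^*a\cR_E\one_{B_m}+\one_{B_{m-1}}\cR_E^*a\cR_E\one_{A_m}.
\]
By \eqref{eq:trace}, $\|\cR_Ep^{1/2}\one_{A_j}\|\lesssim2^{j(1-\alpha)/2}$, which is summable in $j$. The restored entries have $|x|\simeq|y|\simeq R$, and there are $O(R^{\kappa d})$ of them in each row. Therefore
\[
\|p^{1/2}Mp^{1/2}\|\lesssim R^{(1-\alpha)/2}+R^{\kappa d-\alpha}.
\]

So \eqref{eq:three} holds with $\delta=CR^{-2\gamma}$, for some $\gamma\in(0,1)$. Apply Lemma \ref{lem:sub}, with $s=m^2$, at each point of an $R^{-d-2}$-net of $I$. The total probability of failure is $O(R^{3d+2}e^{-m^2})$, which is summable in $m$. Moreover $\|M^m_E-M^m_{E'}\|\lesssim R^{d+1}|E-E'|$ by \eqref{eq:decay}. By the Borel--Cantelli lemma, almost surely
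\begin{equation}\label{eq:blocks}
\sup_{E\in I}\|(M^m_E)_\Lambda\|\lesssim2^{-\gamma m}\qquad\text{for all }m.
\end{equation}
Thus the series in \eqref{eq:split} converges in norm, uniformly in $E$. Its $m$-th term is supported in $B_m\times B_m$, and (b) follows. Finally
\[
\sum_m\min\{2^{-\gamma m},2^{(d+1)m}|E-E'|\}\lesssim|E-E'|^{\gamma/(\gamma+d+1)},
\]
which completes the proof of (a).
\end{proof}

Theorem \ref{thm:interp} is the case $a=1$: the upper bound is (a), and by (b) and (c) we have $\jb{\Gamma_Eu,u}\ge\frac c2\|u\|^2$ for $u$ supported far from the origin. We also record that $\Gamma_E$ is a Fredholm operator, and that $\cR_E$ extends to a bounded operator on $\ell^2(\Lambda)$ with $\Gamma^a_E=\cR_E^*a\cR_E$.

\section{Scattering on the Lattice for $\alpha>1$}\label{sec:scat}

We use Proposition \ref{prop:gram} for countably many intervals and weights, chosen independently of $V$. Hence we may fix a realization of $\Lambda$ for which it holds in all these cases.

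\subsection{The Green Matrix}
Let $\eta$ be a smooth function which equals $1$ near $I$ and is supported in a slightly larger interval of regular energies. By the coarea formula,
\begin{equation}\label{eq:green}
G_\Lambda(z)=\int\frac{\eta(\lambda)\Gamma_\lambda}{\lambda-z}\,d\lambda+\one_\Lambda(1-\eta(H_0))G(z)\one_\Lambda .
\end{equation}
Since $\Gamma_\lambda$ is H\"older continuous, the Plemelj--Privalov theorem shows that $G_\Lambda(E\pm i\epsilon)$ extends to a norm continuous function of $(E,\epsilon)\in I\times[0,1]$, with $\im G_\Lambda(E\pm i0)=\pm\pi\Gamma_E$. In particular
\begin{equation}\label{eq:smooth0}
|\epsilon|\,\|\one_\Lambda G(E+i\epsilon)\|^2=\|\im G_\Lambda(E+i\epsilon)\|\lesssim1,\qquad E\in I,\ 0<|\epsilon|<1.
\end{equation}

Large clusters near the origin can give $\Gamma_E$ a kernel. We show that its elements decay rapidly, by testing them against beams which miss the center. This takes the place of Agmon's bootstrap argument \cite{Ag}.

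\begin{lem}\label{lem:decay}
Let $E\in I$, $u\in\ell^2(\Lambda)$ and $\Gamma_Eu=0$. Then for all $n$
\begin{equation}\label{eq:udecay}
t(R):=\|\one_{\{|x|\ge R\}}u\|\lesssim_nR^{-n}\|u\|.
\end{equation}
Moreover, there is $\phi\in\ell^2$ such that
\begin{equation}\label{eq:phi}
(H_0-E)\phi=-u,\qquad\|\jb{x}\phi\|\lesssim\|u\|,\qquad G_\Lambda(E\pm i0)u=-\one_\Lambda\phi.
\end{equation}
\end{lem}
\begin{proof}
We have $\cR_Eu=0$, so $\Gamma^a_Eu=0$ for every $a$. Given $E_0\in I$ and a direction $\omega$, Lemma \ref{lem:indep} provides a point of $S_{E_0}$ at which $\nabla h$ is not parallel to $\omega$. Take a bump function $a$ at that point, with small support. It is admissible on an interval $J$ around $E_0$, and it satisfies \eqref{eq:rapid} on a cap $\Sigma$ centered at $\omega$. Let $\Sigma'$ be the concentric cap of half the radius. Finitely many sets $J\times\Sigma'$ cover $I\times\mathbb S^{d-1}$, and we fix such a cover.

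Consider one of these sets with $E\in J$. Let $Q$ be the union of the clusters which meet $\{|x|\ge R,\ x/|x|\in\Sigma'\}$. By Lemma \ref{lem:cluster} there is $b\in(0,1/4)$ with the following property. If $R$ is large, $x\in Q$ and $|y|<bR$, then $|x|\ge R/2$, $y\notin Q$, $|x-y|\ge|x|/2$, and the direction of $x-y$ lies in $\Sigma$. Now
\[
0=\one_Q\Gamma^a_Eu=D^a_E\one_Qu+\one_QK^a_E\one_{\{|y|\ge bR\}}u+\one_Q\Gamma_E^a\one_{\{|y|<bR\}}u .
\]
We estimate the three terms by Proposition \ref{prop:gram}(c), Proposition \ref{prop:gram}(b) and \eqref{eq:rapid}, respectively. Summing over the cover gives
\begin{equation}\label{eq:iter}
t(R)\le o(1)\,t(bR)+C_nR^{-n}\|u\|\qquad(R\to\infty),
\end{equation}
uniformly in $E$ and $u$. Once the factor $o(1)$ is below $b^n/2$, we have $R^nt(R)\le\frac12(bR)^nt(bR)+C_n\|u\|$. Iteration gives \eqref{eq:udecay}.

Hence $\hat u$ is smooth, and it vanishes on the regular level set $S_E$. The function $\hat\phi:=-\hat u/(h-E)$ is then smooth, with $\|\hat\phi\|_{C^1}\lesssim\|\hat u\|_{C^2}\lesssim\|u\|$. Finally, $G(E\pm i\epsilon)u=-(H_0-E)G(E\pm i\epsilon)\phi\to-\phi$ in $\ell^2$ as $\epsilon\to0$.
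\end{proof}

\subsection{Wave Operators}
We recall the local form of Kato's theory of smooth perturbations, due to Lavine \cite[Theorems XIII.30 and XIII.31]{RS}.

\begin{thm}\label{thm:lavine}
Let $H$, $H_0$ be self-adjoint with $H-H_0=A^*B$ in the sense of forms, where $A$ is $H$-bounded and $B$ is $H_0$-bounded. Let $J$ be a bounded open interval such that
\[
\sup_{E\in J,\ 0<|\epsilon|<1}|\epsilon|\big(\|A(H-E-i\epsilon)^{-1}\|^2+\|B(H_0-E-i\epsilon)^{-1}\|^2\big)<\infty .
\]
Then the strong limits of $e^{itH}e^{-itH_0}\one_J(H_0)$ as $t\to\pm\infty$ exist, and they map the range of $\one_J(H_0)$ unitarily onto the range of $\one_J(H)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $V$ be a perturbation on $\Lambda$. Suppose first that $H\phi=E\phi$, with $E\in I$ and $\|\phi\|=1$. Put $u:=V\phi=-(H_0-E)\phi$, so that $\|u\|\le4d$. Then
\[
\pi\jb{\Gamma_Eu,u}=\lim_{\epsilon\downarrow0}\epsilon\|G(E+i\epsilon)u\|^2\le\lim_{\epsilon\downarrow0}\epsilon\|\phi\|^2=0 .
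\]
Since $H_0-E$ is injective, $\phi$ is the function in \eqref{eq:phi}, and $\|\jb{x}\phi\|\lesssim1$. These eigenvectors thus lie in a compact set, so the eigenvalues in $I$ have finite total multiplicity.

Now let $E$ be regular and not an eigenvalue, and choose $I$ with $E$ in its interior. We claim that, for nonreal $z$ close to $E$,
\begin{equation}\label{eq:claim}
\|V(H-z)^{-1}f\|\le C\|\one_\Lambda G(z)f\|,\qquad f\in\ell^2 .
\end{equation}
If not, there are $z_j\to E$, all in the same half-plane, and $f_j\in\ell^2$ such that $\phi_j:=(H-z_j)^{-1}f_j$ and $u_j:=V\phi_j$ satisfy $\|u_j\|=1$ and $\one_\Lambda G(z_j)f_j\to0$. The resolvent identity reads
\begin{equation}\label{eq:LS}
\one_\Lambda\phi_j=\one_\Lambda G(z_j)f_j-G_\Lambda(z_j)u_j .
\end{equation}
As $\jb{\phi_j,u_j}$ is real, $\im\jb{G_\Lambda(z_j)u_j,u_j}\to0$. By norm continuity $\jb{\Gamma_Eu_j,u_j}\to0$, and so $\Gamma_Eu_j\to0$. Since $\Gamma_E$ is Fredholm, a subsequence of $(u_j)$ converges to a unit vector $u$ with $\Gamma_Eu=0$. Let $\phi$ be given by \eqref{eq:phi}. Then \eqref{eq:LS} yields $\one_\Lambda\phi_j\to\one_\Lambda\phi$. As $V$ is closed, $V\phi=u$. Hence $\phi\ne0$ and $H\phi=E\phi$, a contradiction.

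Away from the real axis, $V(H-z)^{-1}=1-(H_0-z)(H-z)^{-1}$ is locally bounded. So by \eqref{eq:claim} and \eqref{eq:smooth0}, Theorem \ref{thm:lavine} applies with $A=V$ and $B=\one_\Lambda$ on a neighborhood of $E$.

Let $U$ be the set of regular energies which are not eigenvalues. It is open, and its complement in the band is countable. Hence $\one_U(H_0)$ is the identity, $W_\pm$ exist, and their range is that of $\one_U(H)$. In particular $H$ is purely absolutely continuous on $U$. The countable set $[-2d,2d]\setminus U$ carries no continuous spectrum, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ac}]
By \cite{LS}, the essential spectrum of $H$ is the union of the spectra of the operators $H_0+V'$, where $V'$ ranges over the pointwise limits of $V(\cdot+x_j)$ with $|x_j|\to\infty$. By Lemma \ref{lem:cluster}, each $V'$ is supported on at most $d$ points. There are countably many such $V'$, and each $H_0+V'$ has finite spectrum outside the band. So the spectrum of $H$ outside the band is countable, hence pure point. Inside the band we apply Theorem \ref{thm:main}(i).
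\end{proof}

\section{Absence of Wave Operators for $\alpha\le1$}\label{sec:neg}

We continue the coupling constant analytically to $v=-i$, as one does in Lloyd's model \cite{Ll}. The impurities then absorb, and a second moment computation shows that they absorb a fixed portion of an outgoing wave.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Complex conjugation exchanges $W_+$ and $W_-$, so we consider only $W_+$. Fix $I$ and a unit vector $\phi$ such that $\hat\phi$ is smooth and supported where $h$ lies in the interior of $I$. Put $\phi_t:=e^{-itH_0}\phi$. By nonstationary phase there is $b\in(0,1)$ such that
\begin{equation}\label{eq:ballistic}
\|\one_{\{2bt\le|x|\le t/b\}}\phi_t\|\to1\qquad(t\to\infty).
\end{equation}
Let $L\ge1$ be a constant, to be chosen at the end. For large integers $s$ define
\[
\epsilon:=Ls^{-\alpha},\qquad\Lambda_s:=\Lambda\cap\{|x|\ge bs\},\qquad U_s(t):=e^{-it(H_0-i\one_{\Lambda_s})},
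\]
\[
X_s:=\int_0^\infty e^{-2\epsilon t}\|\one_{\Lambda_s}U_s(t)\phi_s\|^2dt .
\]
Since $\frac d{dt}\|U_s(t)f\|^2=-2\|\one_{\Lambda_s}U_s(t)f\|^2$, we have $X_s\le\frac12$ and, for all $T>0$,
\begin{equation}\label{eq:absorb}
2X_s\le1-\|U_s(T)\phi_s\|^2+e^{-2\epsilon T}.
\end{equation}
The constants below do not depend on $L$.

\medskip\noindent\textbf{A lower bound for the absorption.}
Let $q_x:=p_x\one_{\{|x|\ge bs\}}$, so that $\max q\lesssim s^{-\alpha}\le\epsilon$. For $z=E+i\epsilon$ put
\[
\Phi:=G(z)\phi_s,\qquad\psi:=\one_{\Lambda_s}\Phi,\qquad u:=\one_{\Lambda_s}(H_0-i\one_{\Lambda_s}-z)^{-1}\phi_s,
\]
and $Y(E):=\E\|\psi\|^2=\|q^{1/2}\Phi\|^2$. The resolvent identity gives $\psi=u-i\one_{\Lambda_s}G(z)u$. Pairing with $\psi$,
\begin{equation}\label{eq:pair}
\|\psi\|^2\le\|u\|\big(\|\psi\|+\|\one_{\Lambda_s}G(\bar z)\psi\|\big).
\end{equation}
Let $k(y-x)$ be the kernel of $G(\bar z)$. Conditionally on $y\in\Lambda_s$, the variable $G(\bar z)\psi(y)$ has mean $G(\bar z)(q\Phi)(y)+(1-q_y)k(0)\Phi(y)$, and variance at most $\sum_xq_x|k(y-x)|^2|\Phi(x)|^2$. Therefore
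\[
\E\|\one_{\Lambda_s}G(\bar z)\psi\|^2\le\Big(2(\max q)^2\|G(\bar z)\|^2+2|k(0)|^2+(\max q)\|k\|_{\ell^2}^2\Big)Y(E).
\]
Here $\|G(\bar z)\|\le1/\epsilon$ and $\|k\|_{\ell^2}^2=|\im k(0)|/\epsilon$. For $E\in I$ we also have $|k(0)|\lesssim1$, by \eqref{eq:green} with $\{0\}$ in place of $\Lambda$. So the right hand side is $O(Y(E))$. Taking expectations in \eqref{eq:pair} and using the Cauchy--Schwarz inequality, we get
\[
\E\|u\|^2\gtrsim Y(E),\qquad E\in I.
\]

By Plancherel's theorem in time,
\[
\int_\R\|u\|^2dE=2\pi X_s,\qquad\int_\R Y(E)\,dE=2\pi\int_0^\infty e^{-2\epsilon t}\|q^{1/2}\phi_{s+t}\|^2dt .
\]
For $0\le t\le1/\epsilon\le s$, \eqref{eq:ballistic} gives $\|q^{1/2}\phi_{s+t}\|^2\gtrsim s^{-\alpha}$. Hence $\int_\R Y\gtrsim1/L$. On the other hand $\int_{\R\setminus I}Y\lesssim s^{-\alpha}\to0$, by the choice of $\phi$. Thus $\liminf_s\E X_s\ge c/L$ for some $c>0$.

The variables $X_s$ are uniformly bounded, and $\limsup_sX_s$ is measurable with respect to the tail $\sigma$-algebra. By Fatou's lemma and Kolmogorov's $0-1$ law,
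\begin{equation}\label{eq:lower}
\limsup_{s\to\infty}X_s\ge c/L\qquad\text{almost surely.}
\end{equation}

\medskip\noindent\textbf{Continuation in the coupling constant.}
Fix $\Lambda$, and suppose that $e^{it(H_0+v\one_\Lambda)}\phi_t$ converges as $t\to\infty$ for all $v$ in a set $Z\subset\R$ of positive measure. Let $T:=bs/(14d)$ and
\[
F_s(v):=\jb{e^{-iT(H_0+v\one_\Lambda)}\phi_s,\phi_{s+T}}.
\]
This function is entire, it is bounded by $1$ for $\im v\le0$, and $F_s(v)\to1$ for $v\in Z$. By subharmonicity and Fatou's lemma,
\[
\log\frac{|1-F_s(-i)|}2\le\frac1\pi\int_\R\log\frac{|1-F_s(v)|}2\,\frac{dv}{1+v^2}\longrightarrow-\infty .
\]
So the contractions $U(t):=e^{-it(H_0-i\one_\Lambda)}$ satisfy $\|U(T)\phi_s\|\to1$.

To replace $U$ with $U_s$, let $f:=\one_{\{|x|\ge2bs\}}\phi_s$ and $w(x):=e^{-\min\{|x|,2bs\}}$. By \eqref{eq:ballistic}, $\|f-\phi_s\|\to0$. Since $\|w(H_0-i\one_{\Lambda_s})w^{-1}\|\le2de+1\le7d$, for $0\le t\le T$ we have
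\[
\|\one_{\{|x|<bs\}}U_s(t)f\|\le e^{bs}e^{7dt}\|wf\|\le e^{-bs/2}.
\]
Duhamel's formula gives $\|U(T)f-U_s(T)f\|\le Te^{-bs/2}\to0$. Hence $\|U_s(T)\phi_s\|\to1$. As $\alpha\le1$, we have $\epsilon T\ge Lb/(14d)$, and \eqref{eq:absorb} yields
\[
\limsup_{s\to\infty}X_s\le\tfrac12e^{-Lb/(7d)}.
\]
Choose $L$ so that the right hand side is less than $c/L$. By \eqref{eq:lower}, almost surely no such set $Z$ exists.
\end{proof}

\section{Scattering in Euclidean Space}\label{sec:cont}

In this section $H_0=-\Delta$, $h(\theta)=|\theta|^2$ on $\R^d$, $I\subset(0,\infty)$, and $\Omega:=\bigcup_{x\in\Lambda}B(x,r)$. Let $\Gamma^a_E$ be the operator on $L^2(\Omega)$ with kernel $g_E^a(x-y)$. Its diagonal blocks are now compact, so they are not bounded below. Rellich's uniqueness theorem will replace Lemma \ref{lem:riesz}.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Partition $\Omega$ into measurable sets $\Omega_x\subset B(x,r)$, $x\in\Lambda$. For a cluster $F$ put $\Omega_F:=\bigcup_{x\in F}\Omega_x$. Blocks of operators on $L^2(\Omega)$ refer to the sets $\Omega_F$.

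\medskip\noindent\textbf{The Gramian and the Green operator.}
Lemma \ref{lem:kernel} holds for the spheres $S_E$ with the same proof; for \eqref{eq:trace}, cut $S_E$ into finitely many graphs over cubes of side $2\pi$. View $L^2(\Omega)$ as a subspace of $\ell^2(\Lambda;L^2(B(0,r)))$. The kernel of $\Gamma^a_E$ becomes
\[
g^a_E(x-y+\zeta-\zeta')=g^{a'}_E(x-y),\qquad a'(\theta):=a(\theta)e^{i(\zeta-\zeta')\cdot\theta},\qquad\zeta,\zeta'\in B(0,r).
\]
The proof of \eqref{eq:blocks} applies to the real and imaginary parts of $a'$, with uniform constants. The matrices are Lipschitz in $\zeta-\zeta'$, with constant $O(2^{dm})$, so we may include this parameter in the net. Then \eqref{eq:blocks} holds uniformly in $\zeta$ and $\zeta'$. Integrating in these variables, we obtain parts (a) and (b) of Proposition \ref{prop:gram}.

By \eqref{eq:green}, $G_\Omega(z):=\one_\Omega G(z)\one_\Omega$ has norm continuous boundary values on $I$. The part of $G_\Omega(E+i0)$ outside the diagonal blocks also satisfies (b). Indeed, $\one_{\{|x|\ge R\}}K_\lambda$ tends to zero uniformly and is bounded in a H\"older norm. So it tends to zero in a weaker H\"older norm, and so does its contribution to the integral in \eqref{eq:green}. The last term of \eqref{eq:green} comes from a convolution with an integrable kernel which decreases rapidly at infinity. It is locally compact, and distinct clusters at distance $R$ from the origin are $\gtrsim R^\kappa$ apart.

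\medskip\noindent\textbf{The diagonal blocks.}
Fix $V$, and let $\mathcal A_E:=1+VG_\Omega(E+i0)$. We claim that its diagonal blocks have uniformly bounded inverses for $E\in I$. Each block is a compact perturbation of the identity, so a uniform lower bound suffices.

If the bound fails, there are $E_j\to E$, clusters $F_j$, and unit vectors $u_j\in L^2(\Omega_{F_j})$ such that $u_j+V_jG(E_j+i0)u_j\to0$, where $V_j:=V\one_{\Omega_{F_j}}$. The cardinalities $\#F_j$ are bounded. As in Lemma \ref{lem:riesz}, along a subsequence $F_j$ splits into groups of fixed shape which move apart. The kernel of $G(E_j+i0)$ tends to zero at infinity, uniformly in $j$. So we may restrict to one group and translate it, and assume that $u_j$ and $V_j$ are supported in a fixed ball, with $\|u_j\|\ge c>0$.

Passing to a subsequence, $u_j\to u$ weakly and $V_j\to V_\infty$ weak-$*$. By local compactness, $G(E_j+i0)u_j\to\psi:=G(E+i0)u$ in $L^2_{\rm loc}$. Hence $u=-V_\infty\psi$, and $\psi\ne0$ because $\|u_j\|\ge c$. Thus $\psi$ is a nonzero outgoing solution of $(-\Delta+V_\infty-E)\psi=0$, with $V_\infty$ real, bounded and compactly supported. This contradicts Rellich's theorem and unique continuation, and proves the claim. In particular $\mathcal A_E$ is Fredholm of index zero.

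\medskip\noindent\textbf{Decay of the kernel.}
Let $\mathcal A_Eu=0$. Then $\jb{G_\Omega(E+i0)u,u}$ is real, so $\cR_Eu=0$. Consequently, for every $a$,
\begin{equation}\label{eq:faddeev}
u+V\big(G_\Omega(E+i0)-2\pi i\Gamma^a_E\big)u=0 .
\end{equation}
Given a direction $\omega$, let $a(\theta)\in[0,1]$ be a smooth function of $\theta/|\theta|$ which equals $1$ near $\omega$ and is supported in a small cap. Since $|g^a_E|\le\sigma_E(\supp a)$, for a small enough cap the operator in \eqref{eq:faddeev} still has uniformly invertible diagonal blocks. Countably many weights $a$ suffice for all $V$.

The operator in parentheses in \eqref{eq:faddeev} is a Green operator of Faddeev type, with symbol
\[
\frac{1-\eta(h)}{h-E}+i\eta(h)\int_0^\infty\Big((1-a)e^{-it(h-E)}-a\,e^{it(h-E)}\Big)dt .
\]
Let $x/|x|$ be close to $\omega$. The gradients $x\mp2t\theta$ of the two phases $x\cdot\theta\mp th(\theta)$ then have size $\gtrsim|x|+t$ on the supports of $\eta(h)(1-a)$ and $\eta(h)a$, respectively. So the kernel of this operator is $O(|x|^{-n})$ for all $n$ in such directions.

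We now have the three ingredients of the proof of \eqref{eq:iter}: uniformly invertible diagonal blocks, property (b), and rapid decay in a cap of directions. Applying that proof to \eqref{eq:faddeev}, for finitely many caps covering $\mathbb S^{d-1}$, gives \eqref{eq:udecay}. Hence all derivatives of $\hat u$ are square integrable, and $\hat u$ vanishes on $S_E$. The function $\phi$ defined by $\hat\phi=-\hat u/(h-E)$ satisfies
\[
\|\phi\|_{H^2}+\|\jb{x}\phi\|\lesssim\|u\|,\qquad G_\Omega(E+i0)u=-\one_\Omega\phi .
\]
Therefore $u=V\phi$ and $H\phi=E\phi$.

\medskip\noindent\textbf{Conclusion.}
Conversely, let $\phi$ be a unit eigenvector with eigenvalue $E\in I$, and put $u:=V\phi$. Then $G(E+i\epsilon)u\to-\phi$, so $\mathcal A_Eu=0$. By the last display these eigenvectors lie in a compact subset of $L^2$. Hence $I$ contains finitely many eigenvalues.

At every other $E$ in the interior of $I$, the operator $\mathcal A_E$ is injective, hence invertible. By norm continuity $(1+VG_\Omega(z))^{-1}$ is bounded for $z$ near $E$ in the upper half-plane, and by complex conjugation also in the lower one. The identity
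\[
V(H-z)^{-1}=(1+VG_\Omega(z))^{-1}VG(z)
\]
gives \eqref{eq:claim}, with $\Omega$ in place of $\Lambda$. Theorem \ref{thm:lavine}, with $A=V$ and $B=\one_\Omega$, completes the proof as in Section \ref{sec:scat}.
\end{proof}

\end{document}
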